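\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\hCC}{\widehat{\mathbb C}}
\newcommand{\MM}{\widetilde{\mathcal M}}
\newcommand{\WW}{\mathcal W}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\setlist[enumerate]{label=(\roman*)}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\scshape Projectable Newton maps\\ and wandering domains of every type}
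\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all entire functions whose Newton map descends to the cylinder $\CC/\ZZ$. They are the functions $e^{\Lambda z}\Psi(e^{2\pi iz})$ with $\Psi$ holomorphic in $\CC^*$. This removes both hypotheses of a theorem of Florido and Fagella, who assumed that the function has zeros and that the projected map is defined at the ends of the cylinder. We then show that, for every $\Psi$ other than a monomial, every $p\geq1$ and every integer $\sigma\neq0$, there is an open set of $\Lambda$ for which Newton's method has a wandering domain that is translated by $\sigma$ after $p$ steps.

For the Newton maps of $e^{\lambda z}\sin\pi z$, we prove that the parameter regions corresponding to the different ratios $\sigma/p$ all have the same boundary. We also prove two properties of this parameter plane that had been observed numerically, concerning the bulbs attached to the two half-planes of Baker domains and the roots lying on the boundary of the central capture component.
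\end{abstract}

\section{Introduction}

Let $f:\CC\to\hCC$ be a transcendental meromorphic function. Its \textit{Fatou set} $\mathcal F(f)$ consists of the points near which the iterates $f^n$ are all defined and form a normal family. A component of $\mathcal F(f)$ that is not eventually periodic is a \textit{wandering domain}. We refer to \cite{Ber,Mil} for background.

The maps considered here are the Newton maps $N_F(z):=z-F(z)/F'(z)$ of entire functions $F$. For them, a wandering domain is an open set of initial guesses from which no root is found. The examples in \cite{BHKMT,BR} come from functions without zeros. Florido and Fagella \cite{FF} showed that wandering domains can coexist with the basins of the roots, by applying Herman's lifting method to Newton maps in the following class. We write $\exp_1(z):=e^{2\pi iz}$.

\begin{definition}[Projectable functions]
A non-affine meromorphic function $f$ is \textit{projectable} if $f(z+1)=f(z)+\ell$ for some $\ell\in\ZZ$. Its \textit{exponential projection} is the map $g$ with $g\circ\exp_1=\exp_1\circ f$. It belongs to the \textit{class} $\mathbf R_\ell$ if $f(z)-\ell z$ is a rational function of $w=e^{2\pi iz}$ which is finite at $w=0$ and $w=\infty$.
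\end{definition}

According to \cite[Thm.~C]{FF}, if $F$ has zeros and $N_F\in\mathbf R_\ell$, then $\ell=1$ and $F(z)=e^{\Lambda z}\Psi(e^{2\pi iz})$, where $\Psi(w)=w^{m_0}P(w)e^{Q(w)+\widetilde Q(1/w)}$ with polynomials $P,Q,\widetilde Q$. The proof that $\ell=1$ follows an invariant curve from a root to infinity and uses the behavior of $N_F$ at the ends of the cylinder, so it depends on both hypotheses. Our first result needs neither.

\begin{mainthm}[All projectable Newton maps]\label{thm:A}
Let $F$ be a non-constant entire function whose Newton map is not affine. The following are equivalent:
\begin{enumerate}
\item $N_F(z+1)=N_F(z)+\eta$ for some $\eta\in\CC$;
\item $N_F$ is projectable with $\ell=1$;
\item $F(z)=e^{\Lambda z}\Psi(e^{2\pi iz})$, where $\Lambda\in\CC$ and $\Psi$ is holomorphic in $\CC^*$ and not a monomial $cw^m$, $c\in\CC$, $m\in\ZZ$.
\end{enumerate}
Moreover, $N_F$ is never doubly pseudoperiodic, that is, $N_F(z+\tau)-N_F(z)$ cannot be constant for two $\RR$-linearly independent values of $\tau$.
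\end{mainthm}

Thus projectable Newton maps come in one-parameter families, one for each $\Psi$:
\begin{equation}\label{eq:family}
N_\Lambda(z)=z-\frac1{\Lambda+L(z)},\qquad\text{where}\quad L(z):=\frac{2\pi iw\,\Psi'(w)}{\Psi(w)},\quad w=e^{2\pi iz}.
\end{equation}
Here $\Psi$ may have infinitely many zeros and arbitrary growth, and the projection need not have finitely many singular values. We ask which wandering domains occur in a given family.

\begin{definition}[Type and drift]
Let $N$ be projectable with $\ell=1$, and let $p\geq1$, $\sigma\in\ZZ$. A point $z^*$ is \textit{$(p,\sigma)$-pseudoperiodic} if $N^p(z^*)=z^*+\sigma$ and $p$ is the least positive integer with $N^p(z^*)-z^*\in\ZZ$. Its \textit{multiplier} is $(N^p)'(z^*)$. For $\sigma\neq0$, a Fatou component $U$ is a \textit{wandering domain of type $(p,\sigma)$} if its integer translates are pairwise distinct, $N^p(U)\subset U+\sigma$, and no lower iterate maps $U$ into one of these translates. In both cases we call $\sigma/p$ the \textit{drift}.
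\end{definition}

In \cite[Cor.~5.2]{FF}, wandering domains are obtained in the class $\mathbf R_1$ on the condition that a suitable pseudoperiodic point exists. The condition is verified there by an explicit computation for $\Psi(w)=w-1$ and $p=1$. It turns out that it can be met in every family, for every type, and with essentially any multiplier.

\begin{mainthm}[Every type occurs in every family]\label{thm:B}
Let $\Psi$ be holomorphic in $\CC^*$ and not a monomial, and let $N_\Lambda$ be given by \eqref{eq:family}.
\begin{enumerate}
\item For all $p\geq2$, $\sigma\in\ZZ$ and $\rho\in\CC$, there are infinitely many $\Lambda$ such that $N_\Lambda$ has a $(p,\sigma)$-pseudoperiodic point with multiplier $\rho$.
\item For each $\sigma\neq0$, every $\rho\in\CC$ with at most one exception is the multiplier of a $(1,\sigma)$-pseudoperiodic point of some $N_\Lambda$.
\item For all $p\geq1$ and $\sigma\neq0$, there is a non-empty open set of $\Lambda$ for which $N_\Lambda$ has a wandering domain of type $(p,\sigma)$. Its points satisfy $N_\Lambda^n(z)=n\sigma/p+O(1)$.
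\end{enumerate}
\end{mainthm}

As soon as $\Psi$ has a zero, these wandering domains coexist with infinitely many basins of roots. The exception in (ii) does occur. In the class $\mathbf R_1$ the list of types in (iii) is exhaustive (see Remark~\ref{rem:sharp}).

Next we locate the different types in the parameter plane of the simplest family. This is the \textit{pseudotrigonometric family} of \cite{FF}, formed by the Newton maps of $e^{\lambda z}\sin\pi z$:
\begin{equation}\label{eq:trig}
N_\lambda(z)=z-\frac1{\lambda+\pi\cot\pi z},\qquad \lambda\in\Pi:=\CC\setminus\{\pm\pi i\}.
\end{equation}
The roots project to a superattracting fixed point of the projection $g_\lambda$ at $1$, and $g_\lambda$ has one free critical point $C_\lambda$. Let $\MM$ be the set of $\lambda\in\Pi$ for which the orbit of $C_\lambda$ does not converge to $1$. For $t\in\QQ$, let $\WW_t$ be the set of $\lambda\in\Pi$ for which $N_\lambda$ has an attracting pseudoperiodic point of drift $t$ which is not a root. Parameters in $\WW_t$ give wandering domains if $t\neq0$, and attracting cycles of period at least two if $t=0$.

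\begin{mainthm}[The atlas]\label{thm:C}
The sets $\WW_t$, $t\in\QQ$, are pairwise disjoint, non-empty open subsets of $\MM$ with the following properties.
\begin{enumerate}
\item (Common boundary) $\partial\WW_t=\partial\MM$ in $\Pi$, for every $t\in\QQ$.
\item (Bulbs) Let $t=\sigma/p\neq0$ be in lowest terms, and $\lambda_t^\pm:=\pm\pi i-1/t$. For $\lambda\neq\lambda_t^\pm$ near $\lambda_t^\pm$, the map $N_\lambda$ has a $(p,\sigma)$-pseudoperiodic point whose multiplier is holomorphic in $\lambda$ and equals
\[
1\mp2\pi i\sigma^2(\lambda-\lambda_t^\pm)+O\big((\lambda-\lambda_t^\pm)^2\big).
\]
In particular, a component of $\WW_t$ of type $(p,\sigma)$ is tangent to the line $\im\lambda=\pm\pi$ at $\lambda_t^\pm$.
\end{enumerate}
\end{mainthm}

For $p=1$ these bulbs are given by explicit formulas in \cite{FF}. For $p\geq2$ they were observed numerically in \cite[\S5.3]{FF}.

Our last result goes in the opposite direction to the density statement in (i). Let $\mathcal C_m$ be the set of $\lambda\in\Pi$ such that $g_\lambda^m(C_\lambda)$ lies in the immediate basin of $1$. The central capture component $\Omega^\dagger\ni0$ of \cite[\S5.3]{FF} is contained in $\mathcal C_0$.

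\begin{mainthm}[Parabolic parameters next to capture components]\label{thm:D}
If $\lambda_0\in\Pi$ lies in the closure of $\mathcal C_m$ for some $m\geq0$, then every parabolic pseudoperiodic point of $N_{\lambda_0}$ is periodic.
\end{mainthm}

The numerical experiments at the end of \cite{FF} suggest that a primitive component of $\MM$ whose root is accessible from $\Omega^\dagger$ yields attracting cycles of $N_\lambda$, and not wandering domains. Theorem~\ref{thm:D} proves this, and only requires the root to lie in $\overline{\Omega^\dagger}$. Indeed, at the root the attracting cycle of $g_\lambda$ becomes a parabolic cycle in $\CC^*$, and the integer $\sigma$ is preserved in the limit. We do not know whether Theorem~\ref{thm:D} also holds for irrationally indifferent points.

\textbf{Outline of the paper.} In \S\ref{sec:2} we derive a rescaling lemma from Zalcman's lemma and prove Theorem~\ref{thm:A}. In \S\ref{sec:3} we apply it twice to build pseudoperiodic orbits made of long jumps, which gives Theorem~\ref{thm:B}. Theorem~\ref{thm:C} is proved in \S\ref{sec:4}. In \S\ref{sec:5} we study the immediate basin of $1$ at a parabolic parameter and its behavior under perturbation, and deduce Theorem~\ref{thm:D}.

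\section{Rescaling limits and Proof of Thm.~\ref{thm:A}}\label{sec:2}

Convergence of meromorphic functions is understood to be locally uniform in the spherical metric. We use Zalcman's lemma \cite{Zal} in the following form. If a sequence $(f_k)$ of meromorphic functions in $\DD$ has no convergent subsequence, then there are $\zeta_k\in\DD$ and positive $\varrho_k\to0$ such that, along a subsequence, $f_k(\zeta_k+\varrho_k\zeta)$ converges in $\CC$ to a non-constant meromorphic function. The idea of using it to find repelling periodic points is due to Schwick \cite{Sch}. In our setting, the point is that the rescaling takes place in a region of size $o(k)$, so that it can be combined with integer translations of size $k$.

\begin{lemma}[Rescaling]\label{lem:rescale}
Let $h_k$, $k\geq1$, be meromorphic in $\CC$. Suppose that $h_k(u_k)\to0$ and $h_k(v_k)\to\infty$, where $|u_k|+|v_k|=o(k)$. Then there are $c_k\in\CC$ and $r_k>0$ with $|c_k|+r_k=o(k)$ such that, along a subsequence, $h_k(c_k+r_k\zeta)$ converges in $\CC$ to a non-constant meromorphic function.

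This applies to $h_k=\varphi/k$ and to $h_k=k^2\varphi$, for every transcendental meromorphic function $\varphi$.
\end{lemma}

\begin{proof}
Let $R_k:=\sqrt{k(1+|u_k|+|v_k|)}=o(k)$. Since $u_k/R_k$ and $v_k/R_k$ tend to $0$, no subsequence of $h_k(R_k\zeta)$ converges in $\DD$. Apply Zalcman's lemma, and put $c_k:=R_k\zeta_k$ and $r_k:=R_k\varrho_k$.

If $\psi$ is transcendental meromorphic, there are points $y_k=O(\sqrt k)$ with $\psi(y_k)/k^2\to\infty$. Indeed, take a pole if there is one, and otherwise a point of maximum modulus on $|z|=\sqrt k$. With $\psi=\varphi$ this gives $v_k$ for $\varphi/k$, and with $\psi=1/\varphi$ it gives $u_k$ for $k^2\varphi$. For the other point, take any $z$ independent of $k$ with $\varphi(z)\in\CC^*$.
\end{proof}

The same proof works if $k$ only runs through a subsequence. We call $a\in\CC$ a \textit{good value} of a non-constant meromorphic function $G$ if $G(\zeta)=a$ and $G'(\zeta)\neq0$ for some $\zeta$. By Picard's theorem, all but countably many values are good.

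\begin{proposition}[Fixed points with large multipliers]\label{prop:fixed}
Let $f$ be a non-affine meromorphic function with $f(z+1)=f(z)+\eta$, where $\eta\neq1$. Then $f$ has a sequence of fixed points whose multipliers tend to $\infty$.
\end{proposition}

\begin{proof}
The function $\varphi(z):=f(z)-\eta z$ is $1$-periodic and non-constant, hence transcendental. By Lemma~\ref{lem:rescale}, $\varphi(c_k+r_k\zeta)/k\to G(\zeta)$ along a subsequence, with $G$ non-constant. Choose $x\in\RR$ such that $(1-\eta)x$ is a good value of $G$, taken at a point $\zeta^*$ with $G'(\zeta^*)\neq0$. For $z=\lfloor xk\rfloor+c_k+r_k\zeta$, periodicity gives
\[
\frac{f(z)-z}{k}=\frac{\varphi(c_k+r_k\zeta)}k-(1-\eta)\frac zk\ \longrightarrow\ G(\zeta)-(1-\eta)x.
\]
By Hurwitz's theorem, the left-hand side vanishes at points tending to $\zeta^*$. These give fixed points of $f$ with multipliers $\eta+(k/r_k)\big(G'(\zeta^*)+o(1)\big)$, which tend to $\infty$.
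\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The fixed points of $N_F$ are the zeros of $F$, and a zero of order $m$ has multiplier $1-1/m$. If (i) holds, Proposition~\ref{prop:fixed} therefore forces $\eta=1$, which is (ii).

If (ii) holds, then $F'/F=1/(z-N_F)$ is $1$-periodic. Hence $F(z+1)=e^\Lambda F(z)$ for some $\Lambda\in\CC$, and the $1$-periodic entire function $e^{-\Lambda z}F(z)$ can be written as $\Psi(e^{2\pi iz})$. If $\Psi$ were a monomial, $F'/F$ would be constant and $N_F$ affine. This gives (iii), and (iii) implies (i) by \eqref{eq:family}.

Finally, suppose that $N_F(z+\tau)-N_F(z)$ is constant for some $\tau\neq0$. The Newton map of $F(\tau z)$ is $N_F(\tau z)/\tau$, so the constant equals $\tau$ by what we have just shown. Thus $\tau$ is a period of $F'/F$. Two independent values of $\tau$ would make $F'/F$ a non-constant elliptic function with only positive residues, which is impossible.
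\end{proof}

\section{Pseudoperiodic points and Proof of Thm.~\ref{thm:B}}\label{sec:3}

We begin with the lifting step. It is a version of \cite[Cor.~4.5]{FF} in which nothing is assumed about the position of the projected component.

\begin{lemma}[Wandering domains of a given type]\label{lem:lift}
Let $N$ be projectable with $\ell=1$, and let $z^*$ be a $(p,\sigma)$-pseudoperiodic point with $\sigma\neq0$ and multiplier $\rho$. Suppose that $|\rho|<1$, or that $\rho=e^{2\pi i\theta}$ with $\theta$ Diophantine. Then $z^*$ lies in a wandering domain $U$ of type $(p,\sigma)$, and $N^n(z)=n\sigma/p+O(1)$ for each $z\in U$.
\end{lemma}

\begin{proof}
The map $f:=N^p-\sigma$ fixes $z^*$, commutes with $N$ and with integer translations, and satisfies
\begin{equation}\label{eq:iterates}
N^{np+j}=N^j\circ f^n+n\sigma,\qquad 0\leq j<p.
\end{equation}
The point $z^*$ has arbitrarily small $f$-invariant neighborhoods (by Siegel's theorem if $|\rho|=1$). By \eqref{eq:iterates}, it lies in a component $U$ of $\mathcal F(N)$. Since $\mathcal F(N)+1=\mathcal F(N)$, we have $f(U)\subset U$.

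Let $\chi:\DD\to U$ be a universal covering with $\chi(0)=z^*$, and lift $f$ to a self-map $\tilde f$ of $\DD$ fixing $0$. By Schwarz's lemma, each $f$-orbit stays in a compact subset of $U$, so \eqref{eq:iterates} gives the asymptotic formula.

Moreover, $z^*$ is the only fixed point of $f$ in $U$. If $|\rho|<1$, this holds because $\tilde f^n\to0$. If $|\rho|=1$, then $\tilde f$ is an irrational rotation, and a second fixed point would make $\chi$ constant on a circle. Now all the points $N^q(z^*)+k$, with $q\geq0$ and $k\in\ZZ$, are fixed by $f$. Taking $q=0$ shows that $U+k\neq U$ for $k\neq0$. Taking $0<q<p$ shows that $N^q(U)$ lies in no translate of $U$.
\end{proof}

For the family \eqref{eq:family}, at a point $z$ where $L$ is finite and for $d\in\CC^*$, we have
\begin{equation}\label{eq:step}
N_\Lambda(z)=z+d\iff\Lambda+L(z)=-\frac1d,\qquad\text{and then}\quad N_\Lambda'(z)=1+d^2L'(z).
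\end{equation}
We look for orbits whose steps $d$ all have size comparable to a large integer $k$. Then $L$ must take the same value up to $O(1/k)$ along the orbit. To keep the multiplier bounded, we make $1+d^2L'$ nearly vanish at one point, where $L'$ must have size $1/k^2$. Each of the two requirements calls for one rescaling.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Both $L$ and $L'$ are non-constant and $1$-periodic, hence transcendental. We prove (i) in four steps.

\textit{Step 1: the first rescaling.} By Lemma~\ref{lem:rescale}, along a subsequence,
\begin{equation}\label{eq:G}
k^2L'(c_k+r_k\zeta)\to G(\zeta),\qquad |c_k|+r_k=o(k),
\end{equation}
with $G$ non-constant. After a translation in $\zeta$ we may assume that $G(0)\neq\infty$. Then $\alpha_k:=L(c_k)$ is finite for large $k$. Integrating \eqref{eq:G} along paths from $0$ in the connected set $\{G\neq\infty\}$, we obtain, locally uniformly in that set,
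\begin{equation}\label{eq:flat}
k\big(L(c_k+r_k\zeta)-\alpha_k\big)=O(r_k/k)\to0.
\end{equation}

\textit{Step 2: the second rescaling.} The function $k(L-\alpha_k)$ vanishes at $c_k$. Fix two points where $L$ takes distinct finite values, and let $v_k$ be one at which $|L-\alpha_k|$ is larger. Then $k(L(v_k)-\alpha_k)\to\infty$. By Lemma~\ref{lem:rescale}, along a further subsequence,
\begin{equation}\label{eq:H}
k\big(L(b_k+s_k\zeta)-\alpha_k\big)\to H(\zeta),\qquad |b_k|+s_k=o(k),
\end{equation}
with $H$ non-constant. Locally uniformly on the set where $H'\neq0,\infty$, it follows that
\begin{equation}\label{eq:large}
k^2L'(b_k+s_k\zeta)=\frac k{s_k}\big(H'(\zeta)+o(1)\big)\to\infty.
\end{equation}

\textit{Step 3: the jumps.} Choose distinct non-zero real numbers $x_0,\dots,x_{p-1}$ with sum $0$, such that $-x_0^{-2}$ is a good value of $G$ and $x_0^{-1}-x_j^{-1}$ is a good value of $H$ for $1\leq j<p$. Almost every point of the hyperplane $\sum x_j=0$ will do. Indeed, as $p\geq2$, the rational functions $x_j$, $x_i-x_j$ $(i\neq j)$, $x_0^{-2}$ and $x_0^{-1}-x_j^{-1}$ $(j\neq0)$ are non-constant on it, and each has to avoid a countable set. Pick points $\zeta_j^*$ with
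\[
G(\zeta_0^*)=-x_0^{-2},\quad G'(\zeta_0^*)\neq0,\qquad H(\zeta_j^*)=x_0^{-1}-x_j^{-1},\quad H'(\zeta_j^*)\neq0\quad(1\leq j<p).
\]
Pick also integers $n_j=n_j(k)$ with $n_j/k\to x_j$ and $\sum_jn_j=\sigma$.

\textit{Step 4: closing the orbit.} For $(\zeta_0,\dots,\zeta_{p-1})$ in a small polydisk about $\zeta^*:=(\zeta_0^*,\dots,\zeta_{p-1}^*)$, put
\[
z_0=z_p:=c_k+r_k\zeta_0,\qquad z_j:=b_k+s_k\zeta_j\quad(1\leq j<p),\qquad d_j:=n_j+z_{j+1}-z_j\quad(0\leq j<p).
\]
Then $d_j/k\to x_j$ uniformly. Consider the following $p$ equations in the $p$ unknowns $\zeta_j$:
\begin{align}
1+d_0^2L'(z_0)-\rho\prod_{j=1}^{p-1}\big(1+d_j^2L'(z_j)\big)^{-1}&=0,\label{eq:sys1}\\
k\big(L(z_j)-L(z_0)\big)-\frac k{d_0}+\frac k{d_j}&=0\qquad(1\leq j<p).\label{eq:sys2}
\end{align}
By \eqref{eq:G}--\eqref{eq:large}, the left-hand sides are holomorphic for large $k$. They converge uniformly to $1+x_0^2G(\zeta_0)$ and to $H(\zeta_j)-x_0^{-1}+x_j^{-1}$, respectively. The limit map vanishes at $\zeta^*$, where its Jacobian matrix is diagonal and invertible. Hence, for large $k$, the system has a solution close to $\zeta^*$.

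For this solution, set $\Lambda:=-L(z_0)-1/d_0$. By \eqref{eq:sys2} we have $\Lambda+L(z_j)=-1/d_j$ for $0\leq j<p$, so $N_\Lambda(z_j)=z_{j+1}+n_j$ by \eqref{eq:step}. Therefore $N_\Lambda^p(z_0)=z_0+\sigma$, and $(N_\Lambda^p)'(z_0)=\rho$ by \eqref{eq:step} and \eqref{eq:sys1}. If $N_\Lambda^q(z_0)-z_0$ were an integer for some $0<q<p$, we would have $d_q=d_0$. This is false for large $k$ because $x_q\neq x_0$. Thus $z_0$ is $(p,\sigma)$-pseudoperiodic.

Finally, $k(\Lambda+\alpha_k)\to-1/x_0$ by \eqref{eq:flat}. Hence any finite number of choices in Step 3 with different $x_0$ give different values of $\Lambda$ for large $k$. This proves (i).

For (ii), by \eqref{eq:step} it suffices to find $z$ with $L'(z)=(\rho-1)/\sigma^2$ and to set $\Lambda:=-L(z)-1/\sigma$. So we must show that $L'$ omits at most one finite value. It has no simple poles, so $\Theta(\infty,L')\geq1/2$ in Nevanlinna's notation, while $\Theta(a,L')=1$ for an omitted value $a$. The claim follows from the relation $\sum_{a\in\hCC}\Theta(a,L')\leq2$ (see \cite[Thm.~2.4]{Hay}).

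By (i) and (ii), for $\sigma\neq0$ some $N_\Lambda$ has an attracting $(p,\sigma)$-pseudoperiodic point. It persists for nearby $\Lambda$ by the implicit function theorem, and Lemma~\ref{lem:lift} gives (iii).
\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
The type $(1,0)$ has to be left out, since it is that of the roots, whose multipliers do not depend on $\Lambda$. In the family \eqref{eq:trig} we have $L'=-\pi^2/\sin^2\pi z$, so $\rho=1$ is an exception in (ii).

If $N_\Lambda\in\mathbf R_1$, its projection $g$ has no wandering domains and $\exp_1\mathcal F(N_\Lambda)=\mathcal F(g)\cap\CC^*$ (see \cite[\S1]{FF} and the references there). Every wandering domain of $N_\Lambda$ is then eventually mapped into one of some type $(p,\sigma)$. Hence, in each family of \cite[Thm.~C]{FF}, the set of drifts of wandering domains is exactly $\QQ\setminus\{0\}$.
\end{remark}

\section{The pseudotrigonometric family and Proof of Thm.~\ref{thm:C}}\label{sec:4}

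Let $B_\lambda:=(\lambda-\pi i)/(\lambda+\pi i)$ and $C_\lambda:=B_\lambda^2$. With $w=e^{2\pi iz}$, a computation from \eqref{eq:trig} gives
\begin{equation}\label{eq:formulas}
\begin{gathered}
N_\lambda(z)-z=M_\lambda(w):=-\frac{w-1}{(\lambda+\pi i)(w-B_\lambda)},\qquad g_\lambda(w)=we^{2\pi iM_\lambda(w)},\\
N_\lambda'(z)=\frac{(w-1)(w-C_\lambda)}{(w-B_\lambda)^2},\qquad \partial_\lambda N_\lambda(z)=\big(N_\lambda(z)-z\big)^2.
\end{gathered}
\end{equation}
Put $t_\pm(\lambda):=-1/(\lambda\mp\pi i)$. As $\im z\to\pm\infty$ we have, locally uniformly in $\lambda$,
\begin{equation}\label{eq:ends}
N_\lambda(z)=z+t_\pm(\lambda)+O(e^{-2\pi|\im z|}),\qquad N_\lambda'(z)=1+O(e^{-2\pi|\im z|}).
\end{equation}
A $p$-cycle $w_0,\dots,w_{p-1}$ of $g_\lambda$ in $\CC^*$ lifts to $(p,\sigma)$-pseudoperiodic points with the same multiplier, where $\sigma=\sum_jM_\lambda(w_j)$.

By \cite[Lem.~5.5]{FF}, the only essential singularity of $g_\lambda$ is $B_\lambda$, and its singular values are $g_\lambda(C_\lambda)$ and the fixed points $0$, $1$, $\infty$. Thus $g_\lambda$ is M\"obius conjugate to a meromorphic function in the plane. For such functions, every cycle of immediate attracting or parabolic basins contains a singular value, and the boundary of a Siegel disk lies in the closure of the singular orbits \cite[Thm.~7]{Ber}.

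Consequently, the orbit of $C_\lambda$ enters every cycle of parabolic basins, and converges to every attracting cycle in $\CC^*\setminus\{1\}$. In particular, $\Pi\setminus\MM$ and the sets $\WW_t$ are pairwise disjoint. They are open because attracting cycles persist, and each $\WW_t$ is non-empty by Theorem~\ref{thm:B}.

\subsection{Prepole parameters}

Let $a_n(\lambda):=g_\lambda^n(C_\lambda)$. We call $\lambda$ a \textit{prepole parameter of order $m$} if $a_m(\lambda)=B_\lambda$. Note that $a_n(0)=1\neq B_0$ for all $n$. By induction, $a_n$ is therefore holomorphic with values in $\CC^*$ outside a closed countable subset of $\Pi$, and the zeros of $a_n-B_\lambda$ in this domain are isolated.

The zeros of $a_{n+p}-a_n$, $p\geq1$, are isolated as well. Indeed, for $\lambda=\pi i-1$ the fixed point $0$ is parabolic, so the orbit of $C_\lambda$ is infinite.

The next lemma is a shooting argument in the spirit of \cite{ABF}. We carry it out in the $z$-plane in order to prescribe $\sigma$.

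\begin{lemma}[Perturbing a prepole parameter]\label{lem:shoot}
Every neighborhood of a prepole parameter $\lambda_1$ of order $m$ contains a parameter outside $\MM$. For all $p\geq m+2$ and $\sigma\in\ZZ$, it also contains a parameter for which $N_\lambda$ has a superattracting $(p,\sigma)$-pseudoperiodic point.
\end{lemma}

\begin{proof}
Near $\lambda_1$, choose a holomorphic $z_0(\lambda)$ with $\exp_1z_0=C_\lambda$, and let $z_j:=N_\lambda^j(z_0)$. Let $b(\lambda)$ be the simple pole of $N_\lambda$ with $b(\lambda_1)=z_m(\lambda_1)$. Since $z_m\not\equiv b$, the function $z_{m+1}$ has a pole at $\lambda_1$.

Let $h$ be holomorphic near $\lambda_1$, or $h\equiv\infty$. Apply the implicit function theorem to $1/N_\lambda$ near $b$. For large $k\in\ZZ$, it gives uniformly bounded holomorphic functions $\beta_k$, on a fixed neighborhood of $\lambda_1$, with $N_\lambda(\beta_k)=h-k$. The functions $1/z_{m+1}-1/(\beta_k+k)$ converge to $1/z_{m+1}$. By Hurwitz's theorem there are $\lambda^{(k)}\to\lambda_1$ at which
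\[
z_{m+1}=\beta_k+k,\qquad\text{and hence}\quad z_{m+2}=h.
\]

The choice $h\equiv0$ gives parameters outside $\MM$. The choice $h=z_0+\sigma$ gives $N_\lambda^{m+2}(z_0)=z_0+\sigma$ with multiplier $0$. Among the $m+2$ steps $z_{j+1}-z_j$, exactly one is $k+O(1)$, since the last one is $-k+O(1)$ and the first $m$ are bounded. So the period $m+2$ is minimal for large $k$. Finally, $h\equiv\infty$ gives prepole parameters of order $m+1$, and the case $p>m+2$ follows by induction.
\end{proof}

\subsection{Boundaries and bulbs}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(i) Let $\mathcal P$ be the closure in $\Pi$ of the set of prepole parameters. By Lemma~\ref{lem:shoot}, $\mathcal P$ lies in the closure of $\Pi\setminus\MM$ and of every $\WW_t$. These open sets are pairwise disjoint, so $\mathcal P$ lies in the boundary of each. For the converse, we show that a disk $D\subset\Pi\setminus\mathcal P$ which meets one of them is contained in it.

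On $D$ the functions $a_n/B_\lambda$ omit $0$, $1$ and $\infty$, so $(a_n)$ is normal. If $D$ meets $\Pi\setminus\MM$, then $a_n\to1$ on $D$ by Vitali's theorem.

Suppose that $D$ meets $\WW_t$, at a parameter with an attracting point of type $(p,\sigma)$. By Vitali's theorem, $a_{np+j}$ converges on $D$ to a function $w_j$ as $n\to\infty$. By Hurwitz's theorem, $w_j(\lambda)\notin\{0,\infty,B_\lambda\}$. Thus the points $w_j(\lambda)$ form a cycle in $\CC^*$ for each $\lambda\in D$, which is not $\{1\}$ by the previous paragraph. The integer $\sum_{j<p}M_\lambda(w_j)$ is continuous in $\lambda$, so it equals $\sigma$.

An orbit can converge to a repelling cycle only by landing on it. Hence the open set where $|(g_\lambda^p)'(w_0)|>1$ consists of zeros of the functions $a_{n+p}-a_n$. It is therefore countable, and so empty. By the maximum principle the cycle is attracting throughout $D$, and $D\subset\WW_t$.

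(ii) Since $N_{\bar\lambda}(\bar z)=\overline{N_\lambda(z)}$, it suffices to treat $\lambda_t^+$. Let $\mu(\lambda):=g_\lambda'(0)=e^{2\pi it_+(\lambda)}$ and $\Delta:=\lambda-\lambda_t^+$. At $\Delta=0$ we have $t_+=t$ and $t_+'=t^2$. So $\mu(\lambda_t^+)$ is a primitive $p$-th root of unity, and
\[
1-\mu^p=-2\pi ipt^2\Delta+O(\Delta^2).
\]
At $\Delta=0$ there is only one cycle of petals at $0$, because each such cycle attracts $C_\lambda$. Hence $g_\lambda^p(w)-w$ has a zero of order exactly $p+1$ at $0$.

For small $\Delta\neq0$, this zero splits into a simple zero at $0$ and $p$ further zeros. For $0<j<p$, the only fixed point of $g_\lambda^j$ near $0$ is $0$. So the further zeros form a single cycle of period $p$, and they are simple. The sum of $M_\lambda$ over this cycle is an integer close to $pt$, so it equals $\sigma$.

The multiplier $\rho(\lambda)$ of the cycle is holomorphic and tends to $1$ as $\Delta\to0$. Integrating over a fixed small circle about $0$, as in the fixed point index formula \cite[\S12]{Mil}, we get
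\[
\frac1{1-\mu^p}+\frac p{1-\rho}=\frac1{2\pi i}\oint\frac{dw}{w-g_\lambda^p(w)}=O(1).
\]
Therefore $1-\rho=2\pi ip^2t^2\Delta+O(\Delta^2)=2\pi i\sigma^2\Delta+O(\Delta^2)$.
\end{proof}

\begin{remark}[Labels of the bulbs]
In the notation of \cite[\S5.3]{FF}, the bulb $\Omega^\pm_{r/p,k}$ has its root at $\pm\big(\pi i-p/(r+kp)\big)$. Its type is thus $(p,\pm(r+kp))$. The sign agrees with the formulas given there for $p=1$, and is opposite to the one printed for $p\geq2$.
\end{remark}

\section{The immediate basin and Proof of Thm.~\ref{thm:D}}\label{sec:5}

Throughout this section, $\lambda_0$ is a parameter for which $N:=N_{\lambda_0}$ has a parabolic $(p,\sigma)$-pseudoperiodic point. We omit the subscript $\lambda_0$, and denote by $\mathcal O\subset\CC^*$ the corresponding cycle of $g$. We shall show that $\sigma=0$ if $\mathcal O$ meets the boundary of the immediate basin of $1$, and that otherwise this basin moves only slightly when $\lambda_0$ is perturbed.

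The orbit of $C$ lies in the parabolic basin of $\mathcal O$. Hence
\[
P:=\{1\}\cup\mathcal O\cup\{g^n(C):n\geq0\}
\]
is a countable compact subset of $\CC^*\setminus\{B\}$ with $g(P)\subset P$. Let $X:=\CC^*\setminus P$ and $\widetilde P:=\exp_1^{-1}(P)$. We write the hyperbolic metric of $X$, in the coordinate $z\in\CC\setminus\widetilde P$, as $|dz|/\omega(z)$.

\begin{lemma}[Expansion]\label{lem:metric}
The following hold.
\begin{enumerate}
\item The fixed points $0$ and $\infty$ of $g$ are repelling, that is, $\im t_+<0<\im t_-$.
\item There are constants $\gamma_\pm$ such that $\omega(z)=|\im z|+\gamma_\pm+o(1)$ as $\im z\to\pm\infty$.
\item If $N(z)\in\CC\setminus\widetilde P$, then $|N'(z)|\,\omega(z)/\omega(N(z))>1$. When $e^{2\pi iz}$ is restricted to a compact subset of $X$, this ratio is bounded below by a constant $\kappa>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $D$ be a disk centered at $0$ and disjoint from $P$. The only point of a singular orbit in $D$ is $0$, and $g'(0)\neq0$. Pulling back inductively, we obtain univalent branches $\psi_n:D\to\CC\setminus P$ of $g^{-n}$ fixing $0$. They form a normal family, so $|g'(0)|\geq1$. If equality held, Koebe's theorem would give $g^n(\frac14D)\subset D$ for all $n$. Then $0$ would be the center of a Siegel disk with countable boundary, which is impossible. The same argument applies at $\infty$.

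(ii) Near a puncture, the hyperbolic metric is $|du|/(|u|\log(1/|u|))$ in a suitable conformal coordinate $u$. At $0$ we have $u=\alpha w+O(w^2)$ with $\alpha\neq0$. Substituting $w=e^{2\pi iz}$ gives the claim, and likewise at $\infty$.

(iii) The set $X':=g^{-1}(X)$ is a proper subdomain of $X$, and $g:X'\to X$ is a covering. So the ratio is the quotient of the hyperbolic densities of $X'$ and $X$. It is continuous, greater than $1$, and tends to $\infty$ at the points of $X\setminus X'$.
\end{proof}

For $\lambda\neq0$, and in particular near $\lambda_0$, the critical point $1$ is simple. We denote by $\phi_\lambda$ the inverse B\"ottcher coordinate of $N_\lambda$ at the root $0$, so that
\begin{equation}\label{eq:bottcher}
\phi_\lambda(0)=0,\qquad N_\lambda(\phi_\lambda(\zeta))=\phi_\lambda(\zeta^2),
\end{equation}
and we put $\Phi_\lambda:=\exp_1\circ\,\phi_\lambda$. We recall the usual extension procedure (cf.\ \cite[\S9]{Mil}). Suppose that $\Phi_\lambda$ is univalent on $|\zeta|\leq s<1$ and omits $g_\lambda(C_\lambda)$ there. The image then contains no singular value other than $1$, so the component of its preimage containing $1$ covers it with degree two. This extends $\Phi_\lambda$ univalently to $|\zeta|\leq\sqrt s$. If the procedure never stops, $\Phi_\lambda$ maps $\DD$ conformally onto the immediate basin of $1$. This is the case at $\lambda_0$.

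Fix $r\in(0,1)$ so small that $\phi_\lambda(\zeta)$ is holomorphic in $(\lambda,\zeta)$, with $\Phi_\lambda$ univalent, for $\lambda$ near $\lambda_0$ and $|\zeta|\leq r$. Let
\[
A_n:=\{\zeta:r^2\leq|\zeta|^{2^n}\leq r\},\qquad K:=\overline{\Phi(\{r^2\leq|\zeta|<1\})}\subset\hCC.
\]

\subsection{Landing of internal rays}

The next proof adapts the argument of Douady and Hubbard \cite{DH} for polynomials with parabolic cycles. A transcendental version was developed by Bara\'nski, Fagella, Jarque and Karpi\'nska \cite{BFJK}, assuming that the unbounded part of the basin lies in repelling petals at infinity. Here we cannot assume this, since the basin might a priori follow the drifting parabolic orbit in the horizontal direction. We therefore argue in the $w$-plane.

\begin{proposition}[Continuous extension]\label{prop:cont}
The map $\Phi$ extends continuously to a map $\overline\DD\to\hCC$.
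\end{proposition}

\begin{proof}
The letter $c$ denotes positive constants which may change from line to line. The compact set $K$ avoids $1$ and the parabolic basin, which contains $C$. By \eqref{eq:formulas},
\begin{equation}\label{eq:lower}
|N'(z)|\geq c\max\{1,|N(z)-z|^2\}\qquad\text{whenever }e^{2\pi iz}\in K\setminus\{B\}.
\end{equation}
Moreover, $K\setminus X\subset E:=\mathcal O\cup\{0,\infty\}$. Let $Y$ be a union of small open disks about the points of $E$, whose closures are disjoint from each other and from $\Phi(A_0)\cup\{B\}$. We take them so small that the image of each disk meets only the disk about the image of its center. The set $Q:=K\setminus Y$ is compact in $X$. On $Q$, the spherical metric, the hyperbolic metric and $|dz|$ are comparable.

Let $\zeta\in A_n$ with $n\geq1$, and let $w_j:=\Phi(\zeta^{2^j})$ for $0\leq j\leq n$. This orbit lies in $K$ and ends in $Q$. A \textit{passage} of length $\ell\geq1$ is a segment $w_i,\dots,w_{i+\ell}$ which lies in $Y$ except for its last point. We first check that
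\begin{equation}\label{eq:passage}
\|Dg^\ell(w_i)\|\geq c\,\ell^{1+1/\nu}
\end{equation}
along every passage, where the norm is spherical and $\nu$ is the number of attracting petals at a point of $\mathcal O$.

Near $0$ and $\infty$ the growth is exponential, by Lemma~\ref{lem:metric}(i). Near $w^*\in\mathcal O$, consider the first iterate of $g$ which fixes $w^*$ with multiplier $1$. In a coordinate $u=\mathrm{const}\cdot(w-w^*)^{-\nu}$ it has the form $u+1+O(|u|^{-1/\nu})$, with derivative $1+O(|u|^{-1-1/\nu})$. Points of $Y$ outside the parabolic basin satisfy $\re u\leq-|u|/2$. So a passage starts at $|u|\geq c\ell$ and ends at bounded $|u|$, and the product of the derivatives in the coordinate $u$ is bounded below. Since $|du/dw|$ is comparable to $|u|^{1+1/\nu}$, we obtain \eqref{eq:passage}.

Next, call \textit{block} a segment of the orbit from one visit to $Q$ to the next. We claim that \eqref{eq:passage} also holds for a block of length $\ell$. If $\ell=1$, or if the block consists of one step followed by a passage near $\mathcal O$, this follows from \eqref{eq:lower} and the estimate for passages.

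Otherwise the block consists of one step followed by a passage near $0$ or $\infty$. Lift it to the $z$-plane. By \eqref{eq:ends} and Lemma~\ref{lem:metric}(i), each step of the passage decreases $|\im z|$ by a definite amount. Hence the passage starts at $|\im z|\geq c\ell$, and the product of the $|N'|$ along it is bounded below. The first step of the block starts at bounded $|\im z|$, so $|N'|\geq c\ell^2$ there by \eqref{eq:lower}. This proves the claim.

Suppose now that the orbit visits $Q$ exactly $s$ times. It splits into an initial passage, possibly empty, and $s-1$ blocks. One of these $s$ pieces has length at least $n/s$. We apply \eqref{eq:passage} to this piece and to the initial passage. Each remaining block expands the hyperbolic metric by at least $\kappa>1$, by Lemma~\ref{lem:metric}(iii). As the metric is changed only a bounded number of times,
\[
\|Dg^n(w_0)\|\geq c\,\kappa^s(n/s)^{1+1/\nu}\geq c\,n^{1+1/\nu}.
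\]
The map $g^n$ sends the $\Phi$-image of a radial segment of $A_n$ injectively onto the $\Phi$-image of a radial segment of $A_0$. The former thus has spherical length $O(n^{-1-1/\nu})$, uniformly in the angle. These bounds are summable, so $\Phi(\varrho\zeta)$ converges uniformly on $\partial\DD$ as $\varrho\to1$.
\end{proof}

\begin{lemma}[Cycles on the boundary do not drift]\label{lem:nodrift}
If $\mathcal O\cap K\neq\emptyset$, then $\sigma=0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:cont}, the set $T:=\{\zeta\in\partial\DD:\Phi(\zeta)\in\mathcal O\}$ is non-empty and compact. It is mapped into itself by $S(\zeta):=\zeta^2$.

The map $S$ is injective on $T$. Indeed, if $\zeta,-\zeta\in T$, then $\Phi(\zeta)=\Phi(-\zeta)$ because $g$ is injective on $\mathcal O$. The distinct points $\Phi(\pm\varrho\zeta)$ have the same image under $g$, and tend to this point of $\mathcal O$ as $\varrho\to1$. This contradicts the local injectivity of $g$ there.

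Hence $S$ is a homeomorphism of the non-empty compact set $\bigcap_nS^n(T)$ onto itself. A compact metric space with a homeomorphism which expands all small distances by a definite factor is finite \cite[\S18]{Mil}. So some $\zeta\in T$ satisfies $S^q(\zeta)=\zeta$ with $q\geq1$.

Since $\Phi(\zeta)\in\CC^*$, the lifted ray $\phi(\varrho\zeta)$ converges as $\varrho\to1$ to a point $z^*\in\exp_1^{-1}(\mathcal O)$. By \eqref{eq:bottcher}, $N^q(z^*)=z^*$. Therefore $z^*=N^{pq}(z^*)=z^*+q\sigma$.
\end{proof}

\subsection{Stability of the immediate basin}

Near the ends of the cylinder the expansion in Lemma~\ref{lem:metric} is not uniform. The following inequality shows that it still dominates the effect of changing the parameter.

\begin{lemma}[Expansion against perturbation]\label{lem:ineq}
Let $d>0$ and $Z:=\{z\in\CC:\dist(z,\widetilde P)\geq d\}$. There is $\varepsilon>0$ such that
\begin{equation}\label{eq:ineq}
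|N_\lambda'(z)|\,\omega(z)-\omega(N_\lambda(z))\geq\varepsilon\,|\partial_\lambda N_\lambda(z)|
\end{equation}
whenever $|\lambda-\lambda_0|<\varepsilon$ and $z,N_\lambda(z)\in Z$.
\end{lemma}

\begin{proof}
Otherwise there are $\lambda_n\to\lambda_0$ and $z_n\in Z$, with $y_n:=N_{\lambda_n}(z_n)\in Z$, which violate \eqref{eq:ineq} for $\varepsilon=1/n$. By \eqref{eq:formulas}, the right-hand side is then $|y_n-z_n|^2/n$. After integer translations and passing to a subsequence, one of the following occurs.
\begin{enumerate}
\item $z_n$ converges to a point which is not a pole of $N$. Then $y_n-z_n$ is bounded, and the left-hand side has a positive limit by Lemma~\ref{lem:metric}(iii).
\item $z_n$ converges to a pole $b\in Z$ of $N$. Then $y_n\to\infty$, and $\omega(y_n)=O(|y_n|)$ by Lemma~\ref{lem:metric}(ii). By \eqref{eq:formulas}, the left-hand side divided by $|y_n-z_n|^2$ tends to $|\lambda_0^2+\pi^2|\,\omega(b)>0$.
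\item $\im z_n\to\pm\infty$. Then $y_n-z_n$ is bounded. By \eqref{eq:ends} and Lemma~\ref{lem:metric}(i)--(ii), the left-hand side tends to $|\im t_\pm(\lambda_0)|>0$.
\end{enumerate}
Each case gives a contradiction.
\end{proof}

\begin{proposition}[Stability]\label{prop:stable}
If $\mathcal O\cap K=\emptyset$, then for each $m\geq0$ some neighborhood of $\lambda_0$ is disjoint from $\mathcal C_m$.
\end{proposition}

\begin{proof}
In this case $K$ is disjoint from the compact set $P\subset\CC^*$. So there is $d>0$ such that $\phi(A_n)\subset Z':=\{z:\dist(z,\widetilde P)\geq2d\}$ for all $n$. Let $Z$ and $\varepsilon$ be as in Lemma~\ref{lem:ineq}. The hyperbolic distance between $Z'$ and $\partial Z\cap\CC$ is positive, since the region between them is compact modulo $1$.

By compactness there is $\Gamma\geq1/\varepsilon$ such that
\begin{equation}\label{eq:speed}
\phi_\lambda(\zeta)\in Z\qquad\text{and}\qquad|\partial_\lambda\phi_\lambda(\zeta)|\leq\Gamma\,\omega(\phi_\lambda(\zeta))
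\end{equation}
for $\zeta\in A_0$ and $\lambda$ in a disk $D$ centered at $\lambda_0$. We shrink the radius $\delta<\varepsilon$ of $D$ so that two conditions hold:
\begin{enumerate}[label=(\alph*)]
\item $\Gamma\delta$ is less than the hyperbolic distance between $Z'$ and $\partial Z\cap\CC$;
\item for $\lambda\in D$, neither $g_\lambda(C_\lambda)$ nor $g_\lambda^m(C_\lambda)$ lies in $\exp_1(Z)\cup\Phi_\lambda(\{|\zeta|\leq r\})$.
\end{enumerate}
The second is possible by continuity, because at $\lambda_0$ both points lie in $P$ and in the parabolic basin.

We show by induction on $n$ that $\phi_\lambda(\zeta)$ is defined and holomorphic for $\lambda\in D$ and $|\zeta|^{2^n}\leq r$, and satisfies \eqref{eq:speed} on $A_0\cup\dots\cup A_n$. Assume this for $n$. By (b), the extension procedure defines $\phi_\lambda$ on $A_{n+1}$. The extension is holomorphic in $\lambda$, by the implicit function theorem applied along radii.

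Fix $\zeta\in A_{n+1}$, and put $z(\lambda):=\phi_\lambda(\zeta)$ and $y(\lambda):=\phi_\lambda(\zeta^2)\in Z$. Differentiating \eqref{eq:bottcher} in $\lambda$ gives $N_\lambda'(z)\,z'=y'-\partial_\lambda N_\lambda(z)$. Whenever $z(\lambda)\in Z$, the induction hypothesis and \eqref{eq:ineq} yield
\[
|N_\lambda'(z)|\,|z'|\leq\Gamma\big(\omega(y)+\varepsilon|\partial_\lambda N_\lambda(z)|\big)\leq\Gamma\,|N_\lambda'(z)|\,\omega(z).
\]
Here $N_\lambda'(z)\neq0$ by \eqref{eq:ineq}, so $|z'|\leq\Gamma\omega(z)$. Thus, as $\lambda$ moves along a radius of $D$, the point $z(\lambda)$ starts in $Z'$ and has hyperbolic speed at most $\Gamma$ for as long as it stays in $Z$. By (a) it never reaches $\partial Z$. This completes the induction.

Consequently, for $\lambda\in D$ the immediate basin of $1$ is $\Phi_\lambda(\DD)$, and it is contained in the set in (b). Hence it does not contain $g_\lambda^m(C_\lambda)$.
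\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\lambda_0\in\overline{\mathcal C_m}$, and suppose that $N_{\lambda_0}$ has a parabolic $(p,\sigma)$-pseudoperiodic point. By Proposition~\ref{prop:stable}, the corresponding cycle $\mathcal O$ meets $K$. By Lemma~\ref{lem:nodrift}, $\sigma=0$.
\end{proof}

\end{document}
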